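\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{{\bf K}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bN}{{\bf N}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Intersection index as a maximum of mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Khovanskii attached an intersection index $[L_1,\dots,L_n]$ to finite
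dimensional subspaces of rational functions on an $n$-dimensional variety, and proved
that it behaves like the mixed volume. We prove that this index is $n!$ times the
largest mixed volume of the Newton--Okounkov bodies of the $L_i$, the maximum being
taken over all faithful valuations. No positivity is assumed. We then find all the
families of indices which can always be computed by one and the same valuation. For
every other family we construct subspaces for which each valuation loses at least half
of one of the indices. Finally, we show that all the indices of $m$ subspaces are always
the normalized mixed volumes of $m$ convex bodies if and only if $n=1$, $m\le2$ or
$(n,m)=(2,3)$.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\it Key words:} Intersection index, mixed volume, Bernstein theorem,
Newton--Okounkov body, valuation.\\

\noindent{\it AMS subject classification:} 14C20, 14M25, 52A39, 13A18

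\section{Introduction}

Let $X$ be an irreducible complex variety of dimension $n$ and let $L_1,\dots,L_n$ be
non-zero finite dimensional subspaces of rational functions on $X$. In \cite{KK1}, Kaveh
and Khovanskii define the {\it intersection index} $[L_1,\dots,L_n]$ by counting the
roots of a generic system $f_1=\dots=f_n=0$, $f_i\in L_i$, away from poles and base
points. Their main result is that the index shares the principal properties of the
mixed volume $V$. It is monotone and multi-linear, and on big subspaces it satisfies the
Alexandrov--Fenchel inequality. The purpose of this paper is to replace this analogy by
a formula, and to find how far such a formula can go.

A faithful valuation $v$, that is, a valuation of $\CC(X)$ with value group $\ZZ^n$,
assigns to a subspace $L$ its Newton--Okounkov body $\Delta_v(L)\subset\RR^n$. (If $L$ is
not big we use the limiting body, see Section \ref{subsec-bodies}.) The volume of this
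body gives the self-intersection index of $L$, which extends the Ku\v{s}nirenko theorem.
The map $L\mapsto\Delta_v(L)$ is not additive, and for this reason, as pointed out in
\cite{KK1}, the Bernstein theorem does not extend along with it. Our first result
(Theorem \ref{th-Bernstein}) is that the Bernstein theorem does extend once $v$ is
allowed to vary: {\it for arbitrary subspaces $L_1,\dots,L_n$,}
\begin{equation}\label{eq-main}
[L_1,\dots,L_n]=n!\,\max_v\,V(\Delta_v(L_1),\dots,\Delta_v(L_n)).
\end{equation}

For subspaces spanned by monomials, a single valuation gives all the indices at once. It
is natural to ask how much of this survives in general. Take subspaces $L_1,\dots,L_m$
and a family of indices formed from them. Call the family {\it nested} if there is a
sequence $i_1,\dots,i_{n-1}$ such that each of its members has the form
$$[L_{i_1},\dots,L_{i_k},L_j,\dots,L_j]$$
for some $k\ge0$ and some $j$. Our second and main result (Theorem
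\ref{th-classification}) is the complete answer: {\it a family can be computed by a
single valuation, for every choice of the variety and the subspaces, if and only if it is
nested.} For a family which is not nested we construct subspaces such that every
valuation loses at least half of one of the indices. The difficulty is that all
valuations, of any rank and with any center, have to be excluded. We do this by letting
an affine Weyl group act on an abelian variety. Each index in the example is tied to a
reflection, a valuation which computes the index yields a subvariety stable under this
reflection, and no proper subvariety is stable under all the reflections.

It follows that any inequality between mixed volumes holds for the intersection index,
provided that its larger side is monotone and the terms on its smaller side form a
nested family (Corollary \ref{cor-transfer}). The Alexandrov--Fenchel inequality is one
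instance. We also determine when the index has every property of the mixed volume
(Theorem \ref{th-range}): {\it all the indices of $m$ subspaces are always $n!$ times
the mixed volumes of $m$ convex bodies if and only if $n=1$, $m\le2$ or $(n,m)=(2,3)$.}

The closest earlier work is due to Wilms. In \cite{Wilms2} he expresses the intersection
number of ample line bundles as a mixed volume of Newton--Okounkov bodies, using a flag
cut out by sections of these bundles. The valuations in Section \ref{sec-attain} are
built in the same way. In \cite{Wilms1} he proves that for a suitable flag the bodies
are additive on two-dimensional ample cones, and he gives a necessary condition for
additivity when the flag lies on $X$ itself. The new points in (\ref{eq-main}) are the
upper bound for all valuations and all tuples, and the absence of a positivity
hypothesis. The idea of taking the supremum over all valuations is due to Xia
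\cite{Xia}, who proposed it for big line bundles with singular metrics. Corollary
\ref{cor-big} gives this formula for big line bundles, that is, for metrics with minimal
singularities. In Theorem \ref{th-range} the positive cases and the obstruction for four
planar bodies go back to Heine \cite{Heine} and Shephard \cite{Shephard}, and our
contribution is the case of three subspaces in dimension $n\ge3$. For more on convex and
algebraic volume polynomials see \cite{Huh, HMWX}.

The material is arranged as follows. Section \ref{sec-prelim} collects what we use about
mixed volumes, indices and valuations. The upper bound in (\ref{eq-main}) is proved in
Section \ref{sec-upper}. Nested families are treated in Section \ref{sec-attain}, and
all the remaining families in Section \ref{sec-not-nested}. Section
\ref{sec-properties} deals with inequalities.

\section{Preliminaries}\label{sec-prelim}

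\subsection{Mixed volume}
A convex body is a non-empty compact convex subset of $\RR^n$. The mixed volume is
monotone, and continuous in the Hausdorff metric. Let $U\subset\RR^n$ be a rational
subspace of dimension $r$ and $\pi:\RR^n\to\RR^n/U$ the projection. Normalize the volumes
in $U$ and $\RR^n/U$ by the lattices $U\cap\ZZ^n$ and $\pi(\ZZ^n)$. If
$\Delta_1,\dots,\Delta_r\subset U$, then by \cite[Theorem 5.3.1]{Schneider}
\begin{equation}\label{eq-proj}
n!\,V(\Delta_1,\dots,\Delta_n)=r!\,V(\Delta_1,\dots,\Delta_r)\cdot
(n-r)!\,V(\pi\Delta_{r+1},\dots,\pi\Delta_n).
\end{equation}
In a mixed volume or an index, $k*\Delta$ or $k*L$ stands for an argument repeated $k$
times.

\subsection{Intersection index}
A {\it function field} is a finitely generated extension of $\CC$. All subfields are
assumed to contain $\CC$. Let $F=\CC(X)$ have transcendence degree $n\ge1$. We write
$\K(F)$ for the semigroup of non-zero finite dimensional $\CC$-subspaces of $F$, the
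product $LM$ being the span of the products of elements. The {\it completion}
$\overline L\in\K(F)$ consists of the $f\in F$ which satisfy an equation
$f^d+a_1f^{d-1}+\dots+a_d=0$ with $a_i\in L^i$. A subspace is {\it big} if the ratios of
its elements generate a subfield of finite index in $F$.

We use the following facts from \cite{KK1}. The index depends only on $F$. It is
symmetric, non-negative, monotone and multi-linear, and it does not change when $L_i$ is
replaced by $\overline{L_i}$ or by $fL_i$, $f\in F^*$. On a projective model on which the
Kodaira maps $X\dashrightarrow\PP(L_i^*)$ are regular, it is the intersection number of
the pull-backs of hyperplanes.

For $z=(z_1,\dots,z_n)\in F^n$ put $\deg(z)=[F:\CC(z)]$ if the $z_i$ are algebraically
independent, and $\deg(z)=0$ otherwise. Then
\begin{equation}\label{eq-degree}
[L_1,\dots,L_n]=\max\{\deg(f_1/g_1,\dots,f_n/g_n)\mid f_i,g_i\in L_i\setminus\{0\}\}.
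\end{equation}
Indeed, the degree on the right is the index of the subspaces spanned by $f_i$ and
$g_i$, so it is at most $[L_1,\dots,L_n]$. Conversely, let $f_1=\dots=f_n=0$ have
$[L_1,\dots,L_n]$ simple roots and choose $g_i$ which vanish at none of them. Then every
point near $0\in\CC^n$ has at least that many preimages.

\subsection{Valuations and initial forms}\label{subsec-val}
By a {\it valuation} $u$ of $F$ we mean one which is trivial on $\CC$ and whose value
group $\Lambda$ is a totally ordered lattice. Let
$\gr F=\bigoplus_{a\in\Lambda}F_{u\ge a}/F_{u>a}$ and let $F_u$ be the field of fractions
of this domain. The class of $f\ne0$ in degree $u(f)$ is its {\it initial form} $\ini f$.
For $L\in\K(F)$ the initial forms of the elements of $L$ span a subspace
$\ini L\subset F_u$ of the same dimension.

For a subfield $K\subset F$, Abhyankar's inequality says that
$\trdeg(F_u/K_u)\le\trdeg(F/K)$. We call $u$ an {\it Abhyankar valuation} if
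$\trdeg F_u=n$. In this case $F_u$ is a function field, and $\trdeg K_u=\trdeg K$ for
every subfield $K$ (see \cite[Chap. VI, \S10]{Bourbaki}).

A valuation $v$ is {\it faithful} if its value group is $\ZZ^n$, with any total order
compatible with the addition. Then its residue field is $\CC$, the ring $\gr F$ is the
ring of Laurent polynomials in $n$ variables, and $\ini L$ is spanned by the monomials
with exponents in the set $v(L)=v(L\setminus\{0\})$. In particular $\#v(L)=\dim L$. We
denote the convex hull of $v(L)$ by $P_v(L)$.

\subsection{Newton--Okounkov bodies}\label{subsec-bodies}
Fix a faithful valuation $v$. For a big subspace $L$, the body $\Delta_v(L)$ is the
closure of the union of the polytopes $\frac1kP_v(\overline{L^k})$. These polytopes
increase when $k$ is replaced by a multiple. By \cite[Part IV]{KK2} (see also \cite{LM}),
$\Delta_v(L)$ is a convex body and
\begin{equation}\label{eq-Kush}
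n!\Vol(\Delta_v(L))=[n*L].
\end{equation}
Clearly $\Delta_v(L^k)=k\Delta_v(L)$ and $\Delta_v(fL)=v(f)+\Delta_v(L)$. Also
$\Delta_v(L)\subset\Delta_v(M)$ if $L\subset\overline M$.

\begin{Def}
Let $L\in\K(F)$ be arbitrary and let $H$ be a big subspace containing $1$. The bodies
$\frac1k\Delta_v(L^kH)$ decrease with $k$. We define $\Delta_v(L)$ to be their
intersection, which is also their Hausdorff limit.
\end{Def}

For divisors this is known as the limiting Okounkov body \cite{CHPW}.

\begin{Lem}\label{lem-body}
1) The body $\Delta_v(L)$ does not depend on $H$, and for big $L$ it is the body defined
before. 2) $P_v(\overline{L^k})\subset k\Delta_v(L)$ for all $k$. 3) For every
$M\in\K(F)$ the sequence $\frac1kP_v(L^kM)$ is bounded, and each of its limit points is
contained in $\Delta_v(L)$.
\end{Lem}
\begin{proof}
We may assume that $1\in L$. Each $f\in F$ satisfies an equation $a_0f^d+\dots+a_d=0$
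with $a_0\ne0$ and all $a_i$ in some power $H^c$, and then $a_0f\in\overline{H^c}$. Hence
$M\subset g\overline{H^c}$ for some $g\in F^*$ and some $c$. For fixed $l$ and large $k$
this gives $L^kM\subset g\,\overline{(L^lH)^{\lceil k/l\rceil}}$. So $P_v(L^kM)$, and for
big $M$ also $\Delta_v(L^kM)$, lies in $v(g)+\lceil k/l\rceil\Delta_v(L^lH)$. Dividing by
$k$ we get 3) and the independence of $H$. For big $L$ take $H=L$. Finally, if
$f\in\overline{L^k}$ then $f^l\in\overline{(L^lH)^k}$ for all $l$, which proves 2).
\end{proof}

\section{An upper bound for the mixed volume of Newton--Okounkov bodies}\label{sec-upper}

\subsection{Intersection index of initial subspaces}
The next theorem uses the familiar degeneration to the associated graded ring (compare
\cite{Anderson}), written in terms of fields. Its second part is needed only in Section
\ref{sec-not-nested}.

\begin{Th}[Passing to initial subspaces]\label{th-initial}
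Let $u$ be an Abhyankar valuation of $F$ and let $L_1,\dots,L_n\in\K(F)$.

\noindent 1) We have $[\ini L_1,\dots,\ini L_n]\le[L_1,\dots,L_n]$, where the index on
the left is taken in $F_u$.

\noindent 2) Let $E\subset E'\subset F$ be subfields with $[E':E]=2$ and $\gr E=\gr E'$.
If $L_1,\dots,L_r\subset E$, where $r=\trdeg E$, then
$[\ini L_1,\dots,\ini L_n]\le\frac12[L_1,\dots,L_n]$.
\end{Th}
\begin{proof}
Adjoin variables $t$ whose Laurent monomials $t^a$ are indexed by $a\in\Lambda$. Extend
$u$ to $F(t)$ by
$$u\Big(\sum_af_at^{-a}\Big)=\min_a\,(u(f_a)-a).$$
The residue field of $F(t)$ is $F_u$, the residue of $ft^{-u(f)}$ being $\ini f$. In the
same way the residue field of $K(t)$ is $K_u$ for every subfield $K\subset F$.

Put $d=[\ini L_1,\dots,\ini L_n]$ and assume that $d>0$. By (\ref{eq-degree}) there are
$\bar f_i,\bar g_i\in\ini L_i$ such that $[F_u:\CC(\bar z)]=d$, where
$\bar z_i=\bar f_i/\bar g_i$. They are the residues of Laurent polynomials $f_i,g_i$ in
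$t$ with coefficients in $L_i$. Put $z_i=f_i/g_i$. Recall that if some elements have
residues which are algebraically independent over the residue field of a subfield, then
they are algebraically independent over this subfield, and adjoining them enlarges the
residue field exactly by their residues. So $F(t)$ is finite over $\CC(t,z)$, and the
residue field of $\CC(t,z)$ is $\CC(\bar z)$. The residue degree of an extension is at
most its degree, hence
$$d\le[F(t):\CC(t,z)].$$
The right-hand side is the degree of the map $z(\cdot,t_0):X\dashrightarrow\CC^n$ for a
general value $t_0$ of $t$. By (\ref{eq-degree}) it is at most $[L_1,\dots,L_n]$. This
proves 1).

In the situation of 2), the residues $\bar z_1,\dots,\bar z_r$ form a transcendence basis
of $E_u=E'_u$. So the residues of $z'=(z_{r+1},\dots,z_n)$ are algebraically independent
over this field. It follows that in the tower
$$\CC(t,z)\subset E(t,z')\subset E'(t,z')\subset F(t)$$
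the middle step has degree $2$ and residue degree $1$. Hence $2d\le[F(t):\CC(t,z)]$.
\end{proof}

\begin{Th}[Upper bound]\label{th-upper}
For every faithful valuation $v$ and all $L_1,\dots,L_n\in\K(F)$ we have
\begin{align}
n!\,V(P_v(L_1),\dots,P_v(L_n))&\le[L_1,\dots,L_n],\label{eq-finite}\\
n!\,V(\Delta_v(L_1),\dots,\Delta_v(L_n))&\le[L_1,\dots,L_n].\label{eq-upper}
\end{align}
\end{Th}
\begin{proof}
By the Bernstein theorem \cite{Bernstein}, the left-hand side of (\ref{eq-finite}) is the
index of the monomial subspaces $\ini L_i$. So (\ref{eq-finite}) follows from Theorem
\ref{th-initial}. If the $L_i$ are big, apply (\ref{eq-finite}) to $\overline{L_i^k}$,
divide by $k^n$ and let $k$ run through the factorials. In general, apply the big case to
$L_i^kH$, divide by $k^n$ and let $k\to\infty$.
\end{proof}

\begin{Def}
A faithful valuation {\it computes} the index $[L_1,\dots,L_n]$ if (\ref{eq-upper}) is an
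equality.
\end{Def}

An index equal to zero is computed by every faithful valuation. By (\ref{eq-Kush}) the
same is then true of every index $[n*L]$.

\subsection{The body of a subspace which is not big}
The upper bound allows us to prove a converse to Lemma \ref{lem-body}, 3).

\begin{Prop}\label{prop-twist}
Let $L,H\in\K(F)$, where $H$ contains $1$ and generates the field $F$. For each $l$ let
$D_l$ be any limit point of the sequence $\frac1kP_v(L^kH^l)$, $k\to\infty$. Then
$D_l\to\Delta_v(L)$ as $l\to\infty$.
\end{Prop}
\begin{proof}
Assume that $1\in L$ and put $r=\trdeg\CC(L)$. The values of $v$ on $\CC(L)$ span a
subspace $U\subset\RR^n$ of dimension $r$. By Lemma \ref{lem-body}, 2), the affine span
of $\Delta_v(L)$ contains $U$. If $r<n$ then $[(r+1)*L,(n-r-1)*H]=0$, and
(\ref{eq-upper}) gives $\dim\Delta_v(L)\le r$. Thus $\Delta_v(L)$ is a body of full
dimension in $U$. It contains $D_l$, so it is enough to show that
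$\liminf\Vol(D_l)\ge\Vol(\Delta_v(L))$, the volumes being taken in $U$.

Let $\pi:\RR^n\to\RR^n/U$ be the projection, and put
$$c=\frac{[r*L,(n-r)*H]}{r!\,(n-r)!}.$$
This number does not change if $H$ is replaced by $L^kH$. By (\ref{eq-proj}) and
(\ref{eq-upper}) we have $\Vol(\Delta_v(L))\Vol(\pi\Delta_v(L^kH))\le c$ for all $k$. The
bodies $\pi\Delta_v(L^kH)$ have interior points and increase with $k$. So the closure $Q$
of their union is a convex body, and
$$\Vol(\Delta_v(L))\Vol(Q)\le c.$$

Fix $l$. The set $v(L^kH^l)$ projects into the finite set $lQ\cap\pi(\ZZ^n)$. Along the
subsequence which defines $D_l$, each fiber contains at most $k^r(\Vol(D_l)+o(1))$ of its
points. Hence
\begin{equation}\label{eq-count}
\liminf_{k\to\infty}k^{-r}\dim(L^kH^l)\le\Vol(D_l)\cdot\#(lQ\cap\pi(\ZZ^n)).
\end{equation}
For large $k$ and $l$, the number $\dim(L^kH^l)$ is given by the Hilbert polynomial of
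the closure of the image of $X$ in $\PP(L^*)\times\PP(H^*)$, which is birational to $X$.
This polynomial has total degree $n$, and the coefficient of $k^rl^{n-r}$ in it is $c$.
Its degree in $k$ is at most $r$ because $\dim L^k=O(k^r)$. So the left-hand side of
(\ref{eq-count}) is $(c+o(1))\,l^{n-r}$ as $l\to\infty$. We get
$\liminf\Vol(D_l)\ge c/\Vol(Q)\ge\Vol(\Delta_v(L))$.
\end{proof}

\section{Valuations which compute the intersection index}\label{sec-attain}

The valuation in the next theorem comes from a flag of complete intersections, as in
Wilms's theorem on ample line bundles \cite{Wilms2}. Here the complete intersections may
be reducible or empty.

\begin{Th}\label{th-attain}
Let $L_1,\dots,L_{n-1}\in\K(F)$ and let $\mathcal M\subset\K(F)$ be a finite set. There
is a faithful valuation, with the lexicographic order on $\ZZ^n$, which computes all the
indices
$$[L_1,\dots,L_k,(n-k)*M],\qquad 0\le k\le n-1,\quad M\in\mathcal M.$$
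\end{Th}
\begin{proof}
We use induction on $n$. The indices with $k=0$ are computed by every faithful valuation.
This settles the case $n=1$, and also the case $\dim L_1=1$, in which the other indices
vanish. So let $n\ge2$ and $\dim L_1\ge2$. We may assume that $\mathcal M$ contains all
the $L_i$, that each subspace in $\mathcal M$ contains $1$, and that $X$ is a smooth
projective variety on which their Kodaira maps are regular.

A general $f\in L_1$ defines a hyperplane in $\PP(L_1^*)$. Its pull-back is a smooth
divisor in $X$, and no function from our subspaces has a pole along a component of this
divisor. Let $d$ be the number of components and let $Y$ be one of them. If the image of
$X$ in $\PP(L_1^*)$ has dimension at least $2$, then $d=1$ by the Bertini theorem.
Otherwise the components are fibers of the Stein factorization $X\to B$ onto a smooth
curve, so they are numerically equivalent. In both cases
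\begin{equation}\label{eq-restrict}
[L_1,M_2,\dots,M_n]=d\,[M_2|_Y,\dots,M_n|_Y]\qquad(M_i\in\mathcal M).
\end{equation}
Let $\bar v$ be the valuation of $\CC(Y)$ given by the induction hypothesis for the
restrictions of $L_2,\dots,L_{n-1}$ and $\mathcal M$. Since $\ord_Yf=1$, the formula
$$v(h)=\big(\ord_Yh,\ \bar v((hf^{-\ord_Yh})|_Y)\big)$$
defines a faithful valuation of $F$. It has the following two properties.

a) For $M\in\mathcal M$ we have $\{0\}\times\Delta_{\bar v}(M|_Y)\subset\Delta_v(M)$. To
see this, choose $H\in\K(F)$ which contains $1$, has no poles along $Y$, and whose
restriction generates $\CC(Y)$. Then
$\{0\}\times P_{\bar v}((M^kH^l)|_Y)\subset P_v(M^kH^l)$. Now apply Proposition
\ref{prop-twist} on $Y$ and Lemma \ref{lem-body}, 3) on $X$.

b) The projection of $\Delta_v(L_1)$ to the first axis has length at least $d$. For $d=1$
it is enough to look at $v(1)$ and $v(f)$. For $d>1$ the subspace $L_1$ lies in $\CC(B)$
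and has index $d$ there, and $\ord_Y$ restricts to a faithful valuation of $\CC(B)$. The
claim follows from (\ref{eq-Kush}) for the curve $B$ and Lemma \ref{lem-body}, 2).

By a), b) and (\ref{eq-proj}),
$$n!\,V(\Delta_v(L_1),\Delta_v(M_2),\dots,\Delta_v(M_n))\ge
d\,(n-1)!\,V(\Delta_{\bar v}(M_2|_Y),\dots,\Delta_{\bar v}(M_n|_Y)).$$
For the tuples in the statement with $k\ge1$, the right-hand side equals the index, by
(\ref{eq-restrict}) and the choice of $\bar v$. The opposite inequality is
(\ref{eq-upper}).
\end{proof}

Theorem \ref{th-upper} and the case $k=n-1$ of Theorem \ref{th-attain} give our first
result.

\begin{Th}[Bernstein theorem for subspaces of rational functions]\label{th-Bernstein}
For all $L_1,\dots,L_n\in\K(F)$,
$$[L_1,\dots,L_n]=n!\,\max_vV(\Delta_v(L_1),\dots,\Delta_v(L_n)),$$
where $v$ runs over the faithful valuations of $F$.
\end{Th}

Let $D$ be a big divisor on a smooth projective variety. Put
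$\mathcal L(D)=H^0(X,\mathcal O(D))\subset F$. The Okounkov body $\Delta_v(D)$ is the
closure of $\bigcup_k\frac1kP_v(\mathcal L(kD))$. The positive intersection product
$\langle D_1\cdots D_n\rangle$ of big divisors (see \cite{BFJ}) is the supremum of the
moving intersection numbers $k^{-n}[\mathcal L(kD_1),\dots,\mathcal L(kD_n)]$.

\begin{Cor}\label{cor-big}
For big divisors $D_1,\dots,D_n$ on a smooth projective variety,
$$\langle D_1\cdots D_n\rangle=n!\,\sup_vV(\Delta_v(D_1),\dots,\Delta_v(D_n)).$$
It is enough to use valuations with the lexicographic order.
\end{Cor}
\begin{proof}
We have $\overline{\mathcal L(kD)^l}\subset\mathcal L(klD)$. So, as $k$ runs through the
large factorials, the bodies $\frac1k\Delta_v(\mathcal L(kD))$ increase and converge to
$\Delta_v(D)$. Apply Theorems \ref{th-upper} and \ref{th-attain} and interchange the
suprema over $k$ and $v$.
\end{proof}

\section{Families of indices which are computed by a single valuation}
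\label{sec-not-nested}

\subsection{Nested families}\label{subsec-nested}
Let $\mathcal I(n,m)$ be the set of $\alpha\in\ZZ_{\ge0}^m$ with
$|\alpha|=\sum\alpha_i=n$, and let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$. For
an $m$-tuple $\bL=(L_1,\dots,L_m)$ of subspaces put
$$[\bL^\alpha]=[\alpha_1*L_1,\dots,\alpha_m*L_m].$$
The mixed volumes $V(\Delta_v(\bL)^\alpha)$ and $V(P_v(\bL)^\alpha)$ are defined in the
same way, and $\bL M$ is the tuple $(L_1M,\dots,L_mM)$.

\begin{Def}
A family $\mathcal F\subset\mathcal I(n,m)$ is {\it nested} if there are
$i_1,\dots,i_{n-1}\in\{1,\dots,m\}$, not necessarily distinct, such that every
$\alpha\in\mathcal F$ equals $e_{i_1}+\dots+e_{i_k}+(n-k)e_j$ for some $0\le k\le n-1$
and some $j$.
\end{Def}

\begin{Th}[Classification]\label{th-classification}
Let $\mathcal F\subset\mathcal I(n,m)$.

\noindent 1) If $\mathcal F$ is nested, then for every $n$-dimensional irreducible
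variety and every $m$-tuple $\bL$ there is a faithful valuation which computes
$[\bL^\alpha]$ for all $\alpha\in\mathcal F$.

\noindent 2) If $\mathcal F$ is not nested, then there are an $n$-dimensional irreducible
variety and an $m$-tuple $\bL$ with the following property. For every faithful valuation
$v$ there is $\alpha\in\mathcal F$ such that $[\bL^\alpha]>0$ and
$$n!\,V(\Delta_v(\bL)^\alpha)\le\tfrac12[\bL^\alpha].$$
\end{Th}

Part 1) is Theorem \ref{th-attain}. The rest of the section is the proof of 2).

\begin{Lem}\label{lem-comb}
If $\mathcal F$ is not nested, then there are $\gamma\in\ZZ_{\ge0}^m$ with
$p=n-|\gamma|\ge2$ and members $\alpha^0,\dots,\alpha^p$ of $\mathcal F$, not necessarily
distinct, with the following properties. Each vector $\alpha^j-\gamma$ is non-negative,
its support $S_j$ has at least two elements, and $S_0\cap\dots\cap S_p=\emptyset$.
\end{Lem}
\begin{proof}
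We use induction on $n$. Let $\mathcal G$ be obtained from $\mathcal F$ by removing the
vectors $ne_j$. Since $\mathcal F$ is not nested, $\mathcal G$ is not empty and $n\ge2$.
Suppose that some $i$ lies in the support of every member of $\mathcal G$. Then
$\mathcal G-e_i\subset\mathcal I(n-1,m)$ is not nested, and we add $e_i$ to the vectors
given by the induction hypothesis. If there is no such $i$, take $\gamma=0$ and any
$\alpha^0\in\mathcal G$. Its support has at most $n$ elements. For each of them choose a
member of $\mathcal G$ whose support misses it, and fill up the list with copies of
$\alpha^0$.
\end{proof}

\subsection{The leading part of a valuation}\label{subsec-leading}
A non-zero totally ordered lattice has a non-zero homomorphism $\lambda$ to $\RR$ which
is non-decreasing. It is unique up to a positive factor, and its kernel is the largest
proper convex subgroup. For a non-trivial valuation $v$ we call the real valued valuation
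$w=\lambda\circ v$ the {\it leading part} of $v$.

Let $v$ be faithful. In the rest of this section initial forms are taken with respect to
$w$. Write $\ZZ^n=\Lambda_0\oplus\Lambda_1$ with $\Lambda_0=\ker\lambda$. Define a new
order on $\ZZ^n$ by comparing first the $\Lambda_0$-components and then the
$\Lambda_1$-components, each in the old order. The value $v(f)$ depends only on $\ini f$.
Distinct homogeneous components of $\gr F$ correspond to distinct cosets of $\Lambda_0$,
and on each coset the two orders agree. So we obtain a valuation $v_1$ of $F_w$ by
assigning to an element of $\gr F$ the smallest, in the new order, of the values of its
homogeneous components. It satisfies
$$v_1(\ini f)=v(f)\qquad(f\in F^*).$$
Its value group is $\ZZ^n$. Hence $\trdeg F_w=n$, the valuation $w$ is Abhyankar, and
$v_1$ is faithful.

Non-zero elements $b_1,\dots,b_d$ are {\it orthogonal} over a subfield $K$ if
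$w(\sum c_lb_l)=\min w(c_lb_l)$ for all $c_l\in K$. Equivalently, their initial forms are
linearly independent over $\gr K$. Every non-zero homogeneous element of $\gr K$ is
invertible, so homogeneous bases over $\gr K$ behave like bases over a field. The next
lemma belongs to standard valuation theory, but we include a proof.

\begin{Lem}\label{lem-orth}
Let $K\subset F$ be a subfield which is algebraically closed in $F$. Then every finite
dimensional $K$-subspace $W\subset F$ has a basis which is orthogonal over $K$.
\end{Lem}
\begin{proof}
If $w$ is trivial on $K$, take a basis adapted to the flag of $K$-subspaces $W_{w\ge a}$.
Otherwise let $\hat K\subset\hat F$ be the completions of the two fields with respect to
$w$. Choose $x=(x_1,\dots,x_r)$ in $F$ whose initial forms are a transcendence basis of
$F_w$ over $K_w$. Then $F$ is finite over $K(x)$, and the monomials in $x$ are orthogonal
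over $\hat K$.

First we show that $\dim_{\hat K}\hat KW=\dim_KW$. The extension $F/K$ is regular, so
$\hat K\otimes_KF$ is a domain. It is algebraic over its subring $\hat K[x]$, so each of
its non-zero ideals contains a non-zero element of $\hat K[x]$. Since $\hat K[x]$ injects
into $\hat F$, so does $\hat K\otimes_KF$.

Next we show that $\hat KW$ has an orthogonal basis over $\hat K$. Let $E$ be the closure
of $K(x)$ in $\hat F$. The field $E$ is complete with residue characteristic zero. By
Ostrowski's lemma, $[\hat F:E]$ is the product of the ramification index and the residue
degree. So $\hat F$ has an orthogonal basis $h_1,\dots,h_d$ over $E$. Approximate the
coordinates of a basis of $W$ by elements of $K(x)$. We see that $\hat KW$ lies in the
closure of an increasing union of $\hat K$-spaces $W_\nu$, each of which is spanned by
finitely many elements $x^ah_l/g_\nu$ with a common denominator $g_\nu\in K[x]$. These
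elements are an orthogonal basis of $W_\nu$. Hence any orthogonal basis of $W_\nu$
extends to one of $W_{\nu+1}$, as is seen on initial forms. So all the elements of
$\hat KW$ are convergent series $\sum c_\mu b_\mu$, $c_\mu\in\hat K$, in one orthogonal
sequence $(b_\mu)$. Take a non-zero $b\in\hat KW$ and an index $\mu$ at which its series
has a term of smallest value. The elements $f\in\hat KW$ whose $\mu$-th coefficient
vanishes form a hyperplane. For such $f$ and all $c\in\hat K$ we have $w(cb+f)\le w(cb)$,
and therefore $w(cb+f)=\min(w(cb),w(f))$. Induction on the dimension gives an orthogonal
basis of $\hat KW$.

Finally, $W$ is dense in $\hat KW$. So we may replace the vectors of this basis by
elements of $W$ with the same initial forms.
\end{proof}

\subsection{An example built from an affine Weyl group}\label{subsec-example}
Let $\gamma$, $p$, $\alpha^j$ and $S_j$ be as in Lemma \ref{lem-comb}. Take an elliptic
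curve $C$ and a point $\tau\in C$ of infinite order. Put
$$A=\{(a_0,\dots,a_p)\in C^{p+1}\mid a_0+\dots+a_p=0\},\qquad K=\CC(A).$$
For $1\le j\le p$ let $s_j$ be the involution of $A$ which interchanges $a_{j-1}$ and
$a_j$, and let
$$s_0(a_0,\dots,a_p)=(a_p+\tau,a_1,\dots,a_{p-1},a_0-\tau).$$
These are the Coxeter generators for an action of the affine Weyl group of type
$\tilde A_p$. We use three features of this action.
\begin{itemize}
\item[(i)] Every proper subset of $\{s_0,\dots,s_p\}$ generates a finite group.
\item[(ii)] The whole group contains the translations by $(k_0\tau,\dots,k_p\tau)$ for
all integers $k_j$ with sum zero. These points are Zariski dense in $A$.
\item[(iii)] Each $s_j$ fixes a prime divisor $R_j\subset A$ pointwise.
\end{itemize}

For $1\le i\le m$ let $G_i$ be generated by those $s_j$ for which $i\in S_j$. Since the
sets $S_j$ have no common element, $G_i$ is finite by (i). Embed $A/G_i$ in a projective
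space and choose an affine chart which meets the images of all the $R_j$. Let
$q_{i1},\dots,q_{i,p-1}\in K$ be the pull-backs of general linear functions on this
chart, and let $K_i$ be the field they generate. Then $s_j$ acts trivially on $K_i$ for
$i\in S_j$. The maps $A\to A/G_i$ are finite, so for a general choice the following hold.
\begin{itemize}
\item[(iv)] Any $p$ of the functions $q_{il}$ are algebraically independent.
\item[(v)] For all $i$ and $j$ the functions $q_{i1},\dots,q_{i,p-1}$ remain
algebraically independent on $R_j$. Thus $\ord_{R_j}$ is trivial on $K_i$.
\end{itemize}

Our variety is $X=A\times\CC^{|\gamma|}$, with coordinates $y_{il}$, $1\le i\le m$,
$1\le l\le\gamma_i$, on the second factor. Our subspaces are
\begin{equation}\label{eq-example}
L_i=\operatorname{span}(1,\ q_{i1},\dots,q_{i,p-1},\ y_{i1},\dots,y_{i\gamma_i}).
\end{equation}
Since $S_j$ has at least two elements, $\alpha^j_i-\gamma_i\le p-1$. Take from each $L_i$
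all the $y_{il}$ and $\alpha^j_i-\gamma_i$ of the $q_{il}$. By (iv) these $n$ functions
are algebraically independent, so $[\bL^{\alpha^j}]>0$ by (\ref{eq-degree}).

\subsection{A valuation moved by a reflection loses half of the index}
Fix $j$ and write $\alpha$, $S$, $s$, $R$ for $\alpha^j$, $S_j$, $s_j$, $R_j$. For an
$m$-tuple $\bN$ and a subspace $M$ put
$$\Err(\bN,M)=[(\bN M)^\alpha]-[\bN^\alpha].$$
By multi-linearity this is a sum of indices, each of which has $M$ among its arguments.
In the next proposition the field $F$ is allowed to vary, because the proof replaces $F$
by $F_w$.

\begin{Prop}\label{prop-key}
Let $F\supset K$ be a function field of transcendence degree $n$, and let
$K_i\subset F_i\subset F$ be subfields with $\trdeg(F_i/K_i)=\gamma_i$. Let $v$ be a
faithful valuation of $F$ such that the leading part of $v|_K$ is not invariant under
$s$. Then for every $M\in\K(F)$ there is $M'\in\K(F)$ such that
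$$n!\,V(P_v(\bN M)^\alpha)\le\tfrac12[\bN^\alpha]+\Err(\bN,M')$$
for all $m$-tuples $\bN$ with $N_i\subset F_i$.
\end{Prop}
\begin{proof}
The group $v(K^*)$ has rank $p$, so it is not zero. We use induction on the number of
convex subgroups of $\ZZ^n$ which contain it. Let $w$ and $v_1$ be as in Section
\ref{subsec-leading}. Enlarging $F_i$, we may assume that it is algebraically closed in
$F$.

By Lemma \ref{lem-orth}, the $F_i$-span of $M$ has an orthogonal basis $(b_{il})_l$ over
$F_i$. Let $M_i\subset F_i$ be the $\CC$-span of $1$ and of the coordinates of the
elements of $M$ in this basis. It is finite dimensional. Let $T\subset F_w$ be the
$\CC$-span of all the $\ini b_{il}$. Given $\bN$, put
$$\tilde N_i=N_iM_i\subset F_i,\qquad N_i'=\ini\tilde N_i\subset(F_i)_w.$$
Every $f\in N_iM$ has the form $\sum_lc_lb_{il}$ with $c_l\in\tilde N_i$. By
orthogonality, $\ini f$ is a sum of some of the products $\ini c_l\cdot\ini b_{il}$, so it
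lies in $N_i'T$. Therefore
\begin{equation}\label{eq-incl}
P_v(N_iM)\subset P_{v_1}(N'_iT).
\end{equation}
We claim that there is $T'\in\K(F_w)$, independent of $\bN$, such that
\begin{equation}\label{eq-claim}
n!\,V(P_{v_1}(\bN'T)^\alpha)\le\tfrac12[\tilde\bN^\alpha]+\Err(\bN',T').
\end{equation}

{\it Case 1: $w$ is trivial on $K$.} Then $f\mapsto\ini f$ embeds $K$ in $F_w$, and the
valuations $v_1$ and $v$ agree on $K$. Also $\trdeg((F_i)_w/K_i)=\gamma_i$. The convex
subgroups for the new order which contain $v(K^*)$ are the groups
$\Lambda'\oplus\Lambda_1$, where $\Lambda'$ is a convex subgroup of $\Lambda_0$
containing $v(K^*)$. Their number is one less than for the old order. So the induction
hypothesis applies to $F_w$, $(F_i)_w$, $v_1$ and $T$. It gives (\ref{eq-claim}), because
$[(\bN')^\alpha]\le[\tilde\bN^\alpha]$ by Theorem \ref{th-initial}, 1).

{\it Case 2: $w$ is not trivial on $K$.} Take $T'=T$. By (\ref{eq-finite}), the left-hand
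side of (\ref{eq-claim}) is at most $[(\bN')^\alpha]+\Err(\bN',T)$. So it is enough to
show that
\begin{equation}\label{eq-half}
[(\bN')^\alpha]\le\tfrac12[\tilde\bN^\alpha].
\end{equation}
Put $r=\sum_{i\in S}\alpha_i=p+\sum_{i\in S}\gamma_i$. For $i\in S$ choose a
transcendence basis $z_i$ of $F_i$ over $K_i$, and let $z$ be the concatenation of these
bases. Suppose that $z$ is algebraically dependent over $K$. Then $r$ arguments of
$[\tilde\bN^\alpha]$ lie in a field of transcendence degree less than $r$, and both sides
of (\ref{eq-half}) vanish by (\ref{eq-degree}) and Theorem \ref{th-initial}, 1).

So assume that $z$ is algebraically independent over $K$. Let $K^s$ be the fixed field of
$s$. It contains $K_i$ for $i\in S$. Let $E\subset F$ be the compositum of $K^s$ and the
fields $F_i$, $i\in S$, and put $E'=EK$. Then $E$ is finite over $K^s(z)$ and
$\trdeg E=r$. We check the other hypotheses of Theorem \ref{th-initial}, 2).

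Extend $\ord_R$ to $K(z)$ by giving a polynomial in $z$ the smallest order of its
coefficients, and extend it further to $E'$ in any way. By (v) this valuation is trivial
on $K_i(z_i)$. So $F_i$ is generated over $K_i(z_i)$ by a root of a monic polynomial
whose non-zero coefficients and discriminant are units. It follows that the valuation is
unramified in the extension $E/K^s(z)$. By (iii) it has ramification index $2$ in
$K(z)/K^s(z)$. Hence $K\not\subset E$, and $[E':E]=2$.

The restriction $w|_K$ is the leading part of $v|_K$. By assumption, $w|_K$ and
$w|_K\circ s$ are two distinct extensions of $w|_{K^s}$ to the quadratic extension $K$.
So both have local degree $1$, that is, $K^s$ is dense in $K$ in the topology defined by
$w$. Since $E'=E+E\theta$ for some $\theta\in K$, the field $E$ is dense in $E'$. Hence
$\gr E=\gr E'$. Theorem \ref{th-initial}, 2) now gives (\ref{eq-half}), and
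(\ref{eq-claim}) is proved in both cases.

After multiplication by a common denominator, $T'$ is contained in $\ini M_0$ for some
$M_0\in\K(F)$. Applying monotonicity and Theorem \ref{th-initial}, 1) to each term, we
get $\Err(\bN',T')\le\Err(\tilde\bN,M_0)$. Put $M'=M_0M_1\cdots M_m$. By (\ref{eq-incl}),
(\ref{eq-claim}) and monotonicity,
$$n!\,V(P_v(\bN M)^\alpha)\le[(\tilde\bN M_0)^\alpha]-\tfrac12[\tilde\bN^\alpha]
\le[(\bN M')^\alpha]-\tfrac12[\bN^\alpha].$$
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-classification}, 2)]
Take the subspaces (\ref{eq-example}) and any faithful valuation $v$ of $F=\CC(X)$. The
center on $A$ of the leading part of $v|_K$ is a non-empty proper closed subset. By (ii)
it is not stable under all of $s_0,\dots,s_p$. Choose $j$ such that $s_j$ moves it, and
put $\alpha=\alpha^j$. We have seen that $[\bL^\alpha]>0$.

Let $H$ contain $1$ and generate $F$. Apply Proposition \ref{prop-key} with
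$F_i=\CC(L_i)$, $M=H^l$ and $N_i=L_i^k$. For fixed $l$ we get
$$n!\,V(P_v(\bN H^l)^\alpha)\le\tfrac12k^n[\bL^\alpha]+O(k^{n-1}).$$
Divide by $k^n$ and let $k\to\infty$ along a subsequence for which all the polytopes
$\frac1kP_v(L_i^kH^l)$ converge. Then let $l\to\infty$. By Proposition \ref{prop-twist} we
obtain $n!\,V(\Delta_v(\bL)^\alpha)\le\frac12[\bL^\alpha]$.
\end{proof}

\begin{Rem}
The subspaces (\ref{eq-example}) are not big, and the proof uses this. We do not know
whether big examples exist for every family which is not nested. For the full family
$\mathcal I(n,m)$, with $n\ge2$, $m\ge3$ and $(n,m)\ne(2,3)$, they are provided by
Theorem \ref{th-range}.
\end{Rem}

\section{Properties of the mixed volume inherited by the intersection index}
\label{sec-properties}

\begin{Cor}[Transfer of inequalities]\label{cor-transfer}
Let $\mathcal F\subset\mathcal I(n,m)$ be nested. Let $\Psi$ be a function of
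non-negative variables $c_\alpha$, $\alpha\in\mathcal I(n,m)$, which is non-decreasing in
each $c_\alpha$ with $\alpha\notin\mathcal F$. Suppose that $\Psi\ge0$ whenever
$c_\alpha=n!\,V(\alpha_1*\Delta_1,\dots,\alpha_m*\Delta_m)$ for some convex bodies
$\Delta_i\subset\RR^n$. Then $\Psi\ge0$ whenever $c_\alpha=[\bL^\alpha]$ for some
subspaces $L_i\in\K(F)$.
\end{Cor}
\begin{proof}
Take $v$ from Theorem \ref{th-classification}, 1) and put $\Delta_i=\Delta_v(L_i)$. When
we pass from the mixed volumes to the indices, the variables $c_\alpha$ with
$\alpha\in\mathcal F$ do not change. By Theorem \ref{th-upper} the others do not
decrease.
\end{proof}

For example, the two indices on the left of
$$[L_1,L_1,L_3,\dots,L_n]\,[L_2,L_2,L_3,\dots,L_n]\le[L_1,L_2,L_3,\dots,L_n]^2$$
form a nested family. So the corollary contains the Alexandrov--Fenchel inequality of
\cite{KK1}, for arbitrary subspaces. In the same way the convex inequality
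\cite[Theorem 5.9]{LX} yields the reverse Khovanskii--Teissier inequality
$$[n*M]\,[k*L,(n-k)*N]\le\tbinom nk\,[k*L,(n-k)*M]\,[k*M,(n-k)*N].$$
The latter is known \cite{LX, JL}, and its case $k=1$ was deduced from convex geometry in
\cite{Wilms1}. Our last theorem says when no restriction on the family is needed.

\begin{Th}\label{th-range}
For positive integers $n$ and $m$ the following are equivalent.

\noindent 1) For every $m$-tuple $\bL$ of subspaces on an $n$-dimensional irreducible
variety there are convex bodies $\Delta_1,\dots,\Delta_m\subset\RR^n$ such that
$[\bL^\alpha]=n!\,V(\alpha_1*\Delta_1,\dots,\alpha_m*\Delta_m)$ for all
$\alpha\in\mathcal I(n,m)$.

\noindent 2) The same holds for every $m$-tuple of big subspaces.

\noindent 3) $n=1$, or $m\le2$, or $(n,m)=(2,3)$.
\end{Th}
\begin{proof}
Assume 3). If $n=1$ or $m\le2$, the whole family $\mathcal I(n,m)$ is nested, so 1)
holds. If $(n,m)=(2,3)$, the matrix $([L_i,L_j])$ has non-negative entries, and by the
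Hodge index theorem it has at most one positive eigenvalue. By Heine's theorem
(\cite{Heine}, see also \cite[Section 2]{Huh}) every such symmetric $3\times3$ matrix is
a matrix of mixed areas. Thus 3) implies 1), and clearly 1) implies 2).

Suppose that 3) fails. It is enough to treat $(n,m)=(2,4)$ and the pairs $(n,3)$ with
$n\ge3$. We first give examples which violate 1).

For $(n,m)=(2,4)$ the example is classical \cite{Shephard, Huh}. On the plane let $L_j$ be
spanned by $1$ and $x+jy$, $j=1,\dots,4$. Then $[L_j,L_j]=0$, and $[L_i,L_j]=1$ for
$i\ne j$. The bodies would be translates of segments $[0,u_j]$ with
$\det(u_i,u_j)=\pm1$. This contradicts the three-term Pl\"ucker relation.

For $n\ge3$ take $X=\CC^n$ with coordinates $x_1,\dots,x_{n-1},t$, and put $x_n=1$. Let
\begin{gather*}
L_1=\operatorname{span}(x_1,\dots,x_n),\qquad
L_2=\operatorname{span}((t-1)x_1,\dots,(t-n)x_n),\\
L_3=\operatorname{span}(1,t).
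\end{gather*}
Then $[n*L_1]=[n*L_2]=0$, and every index which contains $L_3$ twice vanishes. For a
fixed general $t$, both $L_1$ and $L_2$ consist of all the affine functions of $x$. So
$[a*L_1,b*L_2,L_3]=1$ whenever $a+b=n-1$. Next, $n-1$ general equations from $L_1$
determine $x$, and an equation from $L_2$ is then linear in $t$. On the other hand, $n-1$
general equations from $L_2$ make $(x_i)$ proportional to $(c_i/(t-i))$ with general
$c_i$. An equation from $L_1$ then reads $\sum c_i'/(t-i)=0$ and has $n-1$ roots. Hence
\begin{equation}\label{eq-asym}
[(n-1)*L_1,L_2]=1,\qquad[L_1,(n-1)*L_2]=n-1.
\end{equation}

Suppose that bodies $\Delta_1,\Delta_2,\Delta_3$ realize all these indices. Their sum
$\Delta$ has positive volume and $V(\Delta_3,\Delta_3,(n-2)*\Delta)=0$, so $\Delta_3$ is a
segment. After a volume preserving affine change we may assume that it is the unit
segment on the last axis. By (\ref{eq-proj}), all the mixed volumes of the projections of
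$\Delta_1$ and $\Delta_2$ along this axis are equal to $1/(n-1)!$. By the equality case of
the Brunn--Minkowski inequality the projections are translates of each other, and we may
assume that both equal one body $Q$. As $\Delta_1$ and $\Delta_2$ have zero volume, they
are the graphs of affine functions $\ell_1$ and $\ell_2$ on $Q$. Apply the shear which
makes one of the graphs horizontal, and use (\ref{eq-proj}). We find that
$n!\,V((n-1)*\Delta_1,\Delta_2)$ and $n!\,V(\Delta_1,(n-1)*\Delta_2)$ are both equal to
$$\max_Q(\ell_1-\ell_2)-\min_Q(\ell_1-\ell_2).$$
This contradicts (\ref{eq-asym}).

Finally we show that 2) fails as well. In either example, let $H$ be big and suppose that
the indices of the big subspaces $L_i^kH$ are realized by convex bodies for every $k$.
Scale these bodies by $1/k$ and translate them to contain the origin. The volume of their
sum tends to a finite positive limit. By John's ellipsoid theorem, after a volume
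preserving linear map depending on $k$, the sum lies in a fixed ball, and hence so does
each of the bodies. By the Blaschke selection theorem a subsequence converges. The limit
bodies realize the indices of the $L_i$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} D. Anderson, {\it Okounkov bodies and toric degenerations}. Math. Ann.
356 (2013), 1183--1202.

\bibitem{Bernstein} D. N. Bernstein, {\it The number of roots of a system of equations}.
Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, {\it Differentiability of volumes of
divisors and a problem of Teissier}. J. Algebraic Geom. 18 (2009), 279--308.

\bibitem{Bourbaki} N. Bourbaki, {\it Commutative algebra, Chapters 1--7}. Springer, 1989.

\bibitem{CHPW} S. R. Choi, Y. Hyun, J. Park, J. Won, {\it Okounkov bodies associated to
pseudoeffective divisors}. J. London Math. Soc. 97 (2018), 170--195.

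\bibitem{Heine} R. Heine, {\it Der Wertvorrat der gemischten Inhalte von zwei, drei und
vier ebenen Eibereichen}. Math. Ann. 115 (1938), 115--129.

\bibitem{Huh} J. Huh, {\it Volume polynomials}. arXiv:2601.13249.

\bibitem{HMWX} J. Huh, M. Micha{\l}ek, B. Wang, J. Xiao, {\it Correlation inequalities
for volume polynomials}. arXiv:2610.34562.

\bibitem{JL} C. Jiang, Z. Li, {\it Algebraic reverse Khovanskii--Teissier inequality via
Okounkov bodies}. arXiv:2112.02847.

\bibitem{KK1} K. Kaveh, A. G. Khovanskii, {\it Mixed volume and an extension of
intersection theory of divisors}. arXiv:0812.0433.

\bibitem{KK2} K. Kaveh, A. G. Khovanskii, {\it Newton--Okounkov bodies, semigroups of
integral points, graded algebras and intersection theory}. Ann. of Math. 176 (2012),
925--978.

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, {\it Convex bodies associated to linear
series}. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

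\bibitem{LX} B. Lehmann, J. Xiao, {\it Correspondences between convex geometry and
complex geometry}. \'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem{Schneider} R. Schneider, {\it Convex bodies: the Brunn--Minkowski theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Shephard} G. C. Shephard, {\it Inequalities between mixed volumes of convex
sets}. Mathematika 7 (1960), 125--138.

\bibitem{Wilms1} R. Wilms, {\it On the additivity of Newton--Okounkov bodies}.
arXiv:2207.09229.

\bibitem{Wilms2} R. Wilms, {\it Intersection numbers as mixed volumes of
Newton--Okounkov bodies}. arXiv:2502.18441.

\bibitem{Xia} M. Xia, {\it Partial Okounkov bodies and Duistermaat--Heckman measures of
non-Archimedean metrics}. arXiv:2112.04290.

\end{thebibliography}
\end{document}
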